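\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cited}{Lemma}
\renewcommand{\thecited}{\Alph{cited}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Multipliers with integrable kernels]{Multipliers with integrable kernels associated to convex domains in $\R^2$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the Minkowski functional of an arbitrary convex domain in $\R^2$ or $\R^3$. For $m$ supported in $[1/2,2]$, we show that the $L^1$ norm of the kernel of $m\circ\rho$ is comparable to a weighted $L^1$ norm of $\widehat m$. The weight is explicit, and in the plane it is an integral of the covering numbers of Seeger and Ziesler. For wave multipliers $a(\rho)e^{i\rho}$ we replace Cladek's sufficient condition by one that is necessary and sufficient for every domain. These results fail in all dimensions $d\ge4$. We also prove the $H^1\to L^1$ estimate of order $-1$ for every convex domain in $\R^3$, and find the sharp logarithmic correction to the planar endpoint estimate for orders between $-1/2$ and $0$.
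\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open convex subset of $\R^d$, $d\ge2$, with $0\in\Omega$, and let $\rho(\xi)=\inf\{t>0:\xi\in t\Omega\}$. No regularity of $\partial\Omega$ is assumed. We ask when a quasiradial multiplier $m\circ\rho$ has an integrable kernel, that is, when it belongs to the Wiener algebra $\A$ with norm $\|F\|_\A=\|\F^{-1}F\|_{L^1}$.

For smooth boundaries the answer is well understood. Sharp estimates for wave multipliers are due to Miyachi \cite{mi}, Peral \cite{pe}, and Seeger, Sogge and Stein \cite{sss}. Lebesgue norms of the kernel are expressed through the one-dimensional Fourier transform of $m$ by Garrig\'os and Seeger \cite{gs} in the radial case, and by Lee and Seeger \cite{ls} in the quasiradial case; see also \cite{kim}.

For rough planar domains, Seeger and Ziesler \cite{sz} introduced the least number $N(\Omega,\delta)$ of caps $\{\xi\in\partial\Omega:\dist(\xi,\ell)<\delta\}$, with $\ell$ a supporting line, that cover $\partial\Omega$, and the exponent
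\[
\kappa_\Omega=\limsup_{\delta\to0}\frac{\log N(\Omega,\delta)}{\log\delta^{-1}}\in[0,1/2].
\]
They proved that $(1-\rho)_+^\gamma\in\A$ for $\gamma>\kappa_\Omega$, and showed that their Bochner--Riesz bounds are sharp for particular domains. Cladek \cite[Theorem 1.1]{cl} proved that $a(\rho)e^{i\rho}\in\A$ if $a$ vanishes near $0$ and is a symbol of order $-\kappa_\Omega-\epsilon$. She deduced that
\begin{equation}\label{old}
\|m\circ\rho\|_\A\lesssim_\epsilon\int|\widehat m(\tau)|(1+|\tau|)^{\kappa_\Omega+\epsilon}\,d\tau
\end{equation}
for $m$ supported in $(1/2,2)$, and proved an $H^1\to L^1$ estimate with $\epsilon=0$ when $\kappa_\Omega=1/2$. The later papers \cite{cl2,roy,or} improve the $L^p$ bounds, $1<p<\infty$, for specially constructed domains.

We replace \eqref{old} by an equivalence. Fix $M$ with
\begin{equation}\label{M}
M^{-1}|\xi|\le\rho(\xi)\le M|\xi|.
\end{equation}
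Let $\Omega^\circ=\{y:y\cdot\xi\le\rho(\xi)\text{ for all }\xi\}$ be the polar body. Define its caps, and their normalized mean volume, by
\[
\C(\xi,t)=\{y\in\Omega^\circ:y\cdot\xi\ge\rho(\xi)-t\},\qquad
V(\lambda)=\lambda^d\int_{S^{d-1}}|\C(\theta,1/\lambda)|\,d\theta,\quad\lambda\ge1.
\]
We will see that $V(\lambda)\lesssim\lambda^{(d-1)/2}$, which is the order of growth for a ball.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$. For every continuous $m$ supported in $[1/2,2]$,
\[
\|\F^{-1}[m\circ\rho]\|_{L^1(\R^d)}\approx\int_\R|\widehat m(\tau)|\,V(1+|\tau|)\,d\tau,
\]
with constants depending only on $M$. In particular, one side is finite if and only if the other is.
\end{theorem}

\begin{theorem}\label{plane}
If $d=2$, then
\[
V(\lambda)\approx1+\int_{1/\lambda}^1N(\Omega,\delta)\,\frac{d\delta}{\delta},
\]
with constants depending only on $M$.
\end{theorem}

For example, $V(\lambda)\approx\log(2\lambda)$ for a fixed polygon, and $V(\lambda)\approx\lambda^\kappa$ if $N(\Omega,\delta)\approx\delta^{-\kappa}$ with $\kappa>0$. The sharp form of \cite[Theorem 1.1]{cl} is as follows.

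\begin{theorem}\label{wave}
Let $d\in\{2,3\}$ and let $a$ be smooth and supported in $[1,\infty)$. Then
\begin{equation}\label{wavesuff}
\|a(\rho)e^{i\rho}\|_\A\lesssim\sum_{i=0}^{d+2}\int_1^\infty|s^ia^{(i)}(s)|V(s)\,\frac{ds}s.
\end{equation}
Suppose also that $|a^{(i)}(s)|\le C_is^{-i}|a(s)|$ for all $i$ and all $s\ge s_1$. Then
\[
\F^{-1}[a(\rho)e^{i\rho}]\in L^1(\R^d)\quad\Longleftrightarrow\quad\int_1^\infty|a(s)|V(s)\,\frac{ds}{s}<\infty.
\]
\end{theorem}

The support condition is only a normalization, since $b\circ\rho\in\A$ for every $b\in C_c^\infty(\R)$; see Section \ref{upper}.

\begin{corollary}\label{cor}
Let $\gamma>0$, and let $a$ be smooth, supported in $[1,\infty)$ and equal to $s^{-\gamma}$ for large $s$. If $d=2$, each of $a(\rho)e^{i\rho}$ and $(1-\rho)_+^\gamma$ has an integrable kernel if and only if
\[
\int_0^1N(\Omega,\delta)\delta^{\gamma-1}\,d\delta<\infty.
\]
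Thus $\kappa_\Omega$ is the critical exponent for every planar domain. If $d=3$, both kernels are integrable for every $\Omega$ when $\gamma>1$.
\end{corollary}

\begin{proof}[Proof that Theorems \ref{main}--\ref{wave} imply Corollary \ref{cor}]
Up to a function in $C_c^\infty(\R)$, the restriction of $(1-s)_+^\gamma$ to $s\ge0$ is a function $m$ supported in $[1/2,2]$ with $|\widehat m(\tau)|\approx|\tau|^{-1-\gamma}$ for large $|\tau|$. So in both cases the criterion is $\int_1^\infty V(s)s^{-1-\gamma}ds<\infty$. Now use Theorem \ref{plane} and Fubini's theorem if $d=2$, and $V(s)\lesssim s$ if $d=3$.
\end{proof}

The restriction on the dimension is necessary.

\begin{proposition}\label{four}
Let $d\ge4$ and let $\Omega$ be the product of the unit ball of $\R^3$ and $(-1,1)^{d-3}$. If $m\circ\rho\in\A$, then $m\circ\rho=0$.
\end{proposition}

\subsection*{Endpoint estimates}
Let $T_a$ be the operator with multiplier $a(\rho)e^{i\rho}$, where $a$ is smooth and supported in $[1,\infty)$. The next theorem is due to Cladek \cite[Theorem 1.3]{cl} when $d=2$. For $d=3$ it removes all smoothness assumptions on $\partial\Omega$ from the classical estimates.

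\begin{theorem}\label{hardy}
Let $d\in\{2,3\}$. If $a$ is a symbol of order $-(d-1)/2$, then $T_a:H^1\to L^1$. If $1<p<\infty$ and $a$ is a symbol of order $-(d-1)|1/p-1/2|$, then $T_a$ is bounded on $L^p$.
\end{theorem}

One might expect the same at order $-\kappa$ whenever $N(\Omega,\delta)\lesssim\delta^{-\kappa}$. This is false for $0<\kappa<1/2$, by exactly half a power of the logarithm.

\begin{theorem}\label{log}
\textup{(1)} Let $d\in\{2,3\}$, $\kappa>0$ and $V(\lambda)\lesssim\lambda^\kappa$; in the plane this holds if $N(\Omega,\delta)\lesssim\delta^{-\kappa}$. If $|a^{(i)}(s)|\lesssim_is^{-\kappa-i}(\log(2+s))^{-1/2}$ for all $i$, then $T_a:H^1\to L^1$.

\textup{(2)} For each $0<\kappa<1/2$ there is a planar domain with $N(\Omega,\delta)\lesssim\delta^{-\kappa}$ such that $T_a$ does not map $H^1$ to $L^1$ if $a(s)=s^{-\kappa}(\log s)^{-\vartheta}$ for large $s$ and $\vartheta<1/2$.
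\end{theorem}

Unlike Theorems \ref{main} and \ref{wave}, these two theorems are sharp over classes of domains. We do not characterize $H^1$ or $L^p$ boundedness for an individual domain.

Our sectors are a conic version of the covering by Macbeath regions \cite{mac}. The counting in Lemma \ref{count}(2) is close to that of Arya, Arya, da Fonseca and Mount \cite{aafm}, and Fourier decompositions adapted to Macbeath regions appear in \cite{bp}. The growth of the number of such regions is the volume growth of the Hilbert geometry of $\Omega$. Vernicos \cite{ve} related its exponent to approximation by polytopes for $d=2,3$, and Theorem \ref{plane} is a two-sided planar relation of this kind. The rescaling in Section \ref{gapsec} is in the spirit of Benz\'ecri's compactness theorem \cite{be}. The exceptional set in Section \ref{endpoint}, and the use of sectors at the scale of the atom, follow \cite{sss,cl}. The main new steps are Proposition \ref{local}, which gains a power over a Sobolev embedding that just fails in $\R^3$, and the uncertainty principle in Proposition \ref{gap}.

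\subsection*{Notation}
We put $n=d-1$ and $\Delta_v^2f(\xi)=f(\xi+v)+f(\xi-v)-2f(\xi)$. Implicit constants may depend on $d$, $M$, fixed cutoffs and symbol bounds, but not otherwise on $\Omega$. From Section \ref{upper} on, $d\le3$ except in the proof of Proposition \ref{four}.

\section{Preliminaries on convex domains}\label{prelim}

We have $\rho(\xi)=\sup_{y\in\Omega^\circ}y\cdot\xi$, and $|y|\le M$ on $\Omega^\circ$. If $y_0\in\C(\xi,0)$ and $T\ge1$, convexity and homogeneity give
\begin{equation}\label{doub}
\C(\xi,Tt)-y_0\subset T(\C(\xi,t)-y_0),\qquad\C(s\xi,st)=\C(\xi,t)\quad(s>0).
\end{equation}
Hence $V$ is nondecreasing, $V(T\lambda)\le T^dV(\lambda)$, and $V(1)\approx1$. Since $\rho$ is convex and Lipschitz, integration along lines parallel to $v$ gives
\begin{equation}\label{second}
0\le\Delta_v^2\rho\lesssim|v|,\qquad\int_{|\xi|\le R}\Delta_v^2\rho(\xi)\,d\xi\lesssim_R|v|^2.
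\end{equation}

\subsection*{Local norms}
Fix $\lambda\ge1$. For $\xi\ne0$ set
\[
\|v\|_\xi=\lambda\sup\{(y-y')\cdot v:y,y'\in\C(\xi,1/\lambda)\}.
\]

\begin{lemma}\label{norms}
Let $y_0\in\C(\xi,0)$ and $\Psi(v)=\lambda(\rho(\xi+v)-y_0\cdot(\xi+v))\ge0$.
\begin{enumerate}
\item If $|\xi|\approx1$ and $s\approx1$, then $|v|\lesssim\|v\|_\xi\approx\|v\|_{s\xi}\lesssim\lambda|v|$. If $\xi\in\partial\Omega$, then $\|\xi\|_\xi=1$ and $|y_0\cdot v|\le\|v\|_\xi$.
\item $\Psi(v)\ge\lambda(y-y_0)\cdot v-1$ for all $y\in\C(\xi,1/\lambda)$, and $\Psi(v)\le\|v\|_\xi$ if $\|v\|_\xi\le1$. Consequently
\begin{equation}\label{diff}
\lambda\Delta^2_v\rho(\xi)\ge\|v\|_\xi-2,\qquad\lambda\Delta^2_v\rho(\xi)\le2\|v\|_\xi\ \text{ if }\|v\|_\xi\le1.
\end{equation}
\item If $\|v\|_\xi\le1/2$, then $\frac12\|\cdot\|_\xi\le\|\cdot\|_{\xi+v}\le2\|\cdot\|_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) follows from \eqref{doub}, because $\C(\xi,t)=\Omega^\circ$ for large $t$. For the second, note that the cap contains $y_0$ and $(1-1/\lambda)y_0$.

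For $y\in\Omega^\circ$ put $t(y)=\lambda(\rho(\xi)-y\cdot\xi)\ge0$. Then
\[
\Psi(v)=\sup_{y\in\Omega^\circ}\big[\lambda(y-y_0)\cdot v-t(y)\big],\qquad\lambda|(y-y_0)\cdot v|\le\max(1,t(y))\|v\|_\xi,
\]
the inequality by \eqref{doub}. This proves (2). The function corresponding to $t(y)$ at $\xi+v$ is $t'(y)=t(y)+\Psi(v)-\lambda(y-y_0)\cdot v$. If $\|v\|_\xi\le1/2$, then $t\le1$ implies $t'\le2$, and $t'\le1$ implies $t\le2$. Now (3) follows from \eqref{doub}.
\end{proof}

\subsection*{Decomposition into sectors}
Write $\eta=(t,\alpha)\in\R\times\R^n$ and $\Gamma(r)=\{|\alpha|<rt\}$. Given invertible linear maps $A_j$, put
\[
\omega_j=A_j(1,0),\quad y_j=A_j^{-T}(1,0),\quad r_j(\eta)=\lambda(\rho(A_j\eta)-t),\quad\psi_j(\alpha)=r_j(1,\alpha).
\]

\begin{lemma}\label{sectors}
For each $\lambda\ge1$ there is a finite family $\{A_j\}$ such that:
\begin{enumerate}
\item $\omega_j\in\partial\Omega$, $y_j\in\C(\omega_j,0)$, $\|A_j\|\approx1$ and $\|A_j^{-1}\|\lesssim\lambda$. If $\xi\in A_j\Gamma(1/2)$ and $|\xi|\approx1$, then
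\[
\|A_j\eta\|_\xi\approx|\eta|,\qquad\lambda^d|\C(\xi,1/\lambda)|\approx|\det A_j|^{-1}.
\]
\item $r_j\ge0$, and $\psi_j(\alpha)\le|\alpha|$ for $|\alpha|\le1$. There are $c=c(d)>0$ and $|p_j|\le1$ with $\psi_j(\alpha)\ge p_j\cdot\alpha+c|\alpha|-1$ for all $\alpha$.
\item The sectors $A_j\Gamma(1/2)$ have bounded overlap. There is a partition of unity $\{\chi_j\}$ on $\R^d\setminus\{0\}$, homogeneous of degree $0$, such that $\chi_j\circ A_j$ vanishes outside $\Gamma(1/8)$ and has uniformly bounded derivatives on $|\eta|\approx1$.
\item The number of indices $j$ is comparable to $V(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0=1/(200d)$. Choose a maximal family of points $\omega_j\in\partial\Omega$ for which the balls $\{\xi:\|\xi-\omega_j\|_{\omega_j}\le c_0\}$ are disjoint, and choose $y_j\in\C(\omega_j,0)$. By John's theorem there is a linear map $L_j:\R^n\to y_j^\perp$ with
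\[
\|L_j\alpha\|_{\omega_j}\le|\alpha|\le\sqrt n\|L_j\alpha\|_{\omega_j}.
\]
Set $A_j(t,\alpha)=t\omega_j+L_j\alpha$. By Lemma \ref{norms}(1), $|t|\le\|A_j\eta\|_{\omega_j}$ and $|\alpha|\le2\sqrt n\|A_j\eta\|_{\omega_j}$, so $\|A_j\eta\|_{\omega_j}\approx|\eta|$. Lemma \ref{norms}(3) extends this to the points $\xi$ in (1). The convex set $\lambda A_j^T\C(\xi,1/\lambda)$ therefore has width $\approx1$ in every direction, and so has volume $\approx1$. This proves (1).

Likewise $\lambda L_j^T(\C(\omega_j,1/\lambda)-y_j)$ lies in the unit ball and contains a ball of radius $c$ about some $p_j$. So (2) follows from Lemma \ref{norms}(2).

By maximality and Lemma \ref{norms}(3), each $\omega\in\partial\Omega$ satisfies $\|\omega-\omega_j\|_{\omega_j}\le5c_0$ for some $j$. Hence the sectors $A_j\Gamma(1/16)$ cover $\R^d\setminus\{0\}$. If $A_i\Gamma(1/2)$ meets $A_j\Gamma(1/2)$, then $A_i^{-1}A_j$ and its inverse are bounded, by (1). For fixed $j$, the map $A_j^{-1}$ sends the balls with these indices $i$ to disjoint subsets of a fixed ball, each of volume $\approx1$. So there are $O(1)$ such $i$. Let $\beta$ be a nonnegative bump function equal to $1$ on $|\alpha|\le1/16$ and supported in $|\alpha|<1/8$. Put $\tilde\chi_j(A_j\eta)=\beta(\alpha/t)1_{t>0}$ and $\chi_j=\tilde\chi_j/\sum_i\tilde\chi_i$. This proves (3).

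Finally, $\rho(A_j\eta)\approx|\eta|$ on $\Gamma(1/2)$. So $A_j\Gamma(r)\cap S^{d-1}$ has measure $\approx|\det A_j|$ for $r=1/16$ and $r=1/2$, and (4) follows from (1).
\end{proof}

By (2), the subgradients of $r_j$ at points of $\Gamma(1/2)$ are uniformly bounded. Let $\tilde r_j$ be the supremum of these linear functions. For $0\le s\le1$,
\begin{equation}\label{ext}
\rho_{j,s}(\eta)=\max\{t+s\tilde r_j(\eta),|\eta|/2\}
\end{equation}
is a Minkowski functional satisfying \eqref{M} with a constant depending only on $d$, and $\rho_{j,s}=t+sr_j$ on $\Gamma(1/2)$.

\subsection*{The dual regions}
For $B\ge1$, let $E_j(B)$ be the set of points $x=A_j^{-T}(\tau,p)$ with $\lambda\le\tau\le2\lambda$, $|p|\le B$ and
\begin{equation}\label{Edef}
(\tau/\lambda)\psi_j(\alpha)-p\cdot\alpha\ge|\alpha|/B-B\qquad\text{for all }\alpha\in\R^n.
\end{equation}

\begin{lemma}\label{count}
\begin{enumerate}
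\item The sets $E_j(B)$ lie in $\{|x|\approx_B\lambda\}$, and each point belongs to $O_B(1)$ of them.
\item $\sum_j|\det A_j|^{-1}\lesssim\lambda^n$ and $V(\lambda)\lesssim\lambda^{n/2}$.
\item $\#\{j:\|A_j^{-1}\|\ge\Lambda\}\lesssim\lambda^{d/2}/\Lambda$ for $\Lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in E_j(B)$ and $\omega=A_j(t,\alpha)\in\partial\Omega$, so that $-M^2\le t\le1$. Then
\[
\tau-x\cdot\omega=(\tau/\lambda)r_j(t,\alpha)-p\cdot\alpha\ge|\alpha|/B-B.
\]
For $t>0$ this follows from \eqref{Edef} by homogeneity. For $t\le0$, use $r_j(t,\alpha)\ge r_j(0,\alpha)$, which holds by subadditivity, and let $t\downarrow0$ in the previous case. Hence $\rho^\circ(x):=\sup_{\omega\in\partial\Omega}x\cdot\omega$ lies in $[\tau,\tau+B]$, and $|x|\approx_B\lambda$.

The set $S(x)=\{\omega\in\partial\Omega:x\cdot\omega\ge\rho^\circ(x)-2B-1\}$ contains $\partial\Omega\cap A_j\Gamma(1/2)$, by Lemma \ref{sectors}(2). By the last display it lies in the image under $A_j$ of a ball of radius $O_B(1)$. So $S(x)$ has surface measure $\lesssim_B|\det A_j|$, while its subset $\partial\Omega\cap A_j\Gamma(1/2)$ has measure $\approx|\det A_j|$. Since $S(x)$ does not depend on $j$ and the sectors have bounded overlap, only $O_B(1)$ indices $j$ can occur.

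(2) If $B$ is a large constant, Lemma \ref{sectors}(2) shows that $E_j(B)$ contains $A_j^{-T}(\tau,p)$ whenever $\lambda\le\tau\le2\lambda$ and $|\lambda p/\tau-p_j|\le c/2$. Thus $|E_j(B)|\gtrsim\lambda|\det A_j|^{-1}$, and (1) gives the first bound. The second follows by Cauchy--Schwarz, since $\sum_j|\det A_j|\approx1$.

(3) If $\|A_j^{-1}\|\ge\Lambda$, there is a coordinate vector $e$ with $\|e\|_\xi\gtrsim\Lambda$ on $A_j\Gamma(1/2)\cap\{1\le\rho\le2\}$. By \eqref{diff}, $\lambda\Delta^2_{Ce/\Lambda}\rho\ge1$ on this set. So \eqref{second} shows that the sum of $|\det A_j|$ over these $j$ is $O(\lambda\Lambda^{-2})$. Now apply (2) and Cauchy--Schwarz.
\end{proof}

\section{$L^1$ kernel estimates}\label{upper}

Put $\epsilon_0=1/20$ and
\[
\|F\|_*=\int|\F^{-1}F(x)|(1+|x|)^{\epsilon_0}\,dx.
\]
This norm is submultiplicative. Let $\chi_0\in C_c^\infty(\R^d\setminus\{0\})$.

\begin{proposition}\label{local}
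If $d\le3$, then $\|\chi_0\rho\|_*\lesssim1$.
\end{proposition}

\begin{proof}
For $R\ge2$ let $I_R(F)=\int_{R\le|x|\le2R}|\F^{-1}F|$. By Cauchy--Schwarz and Plancherel,
\[
I_R(F)\lesssim R^{d/2}\max_i\|\Delta^2_{e_i/R}F\|_2.
\]
Suppose that $\theta$ is supported in a fixed ball and has derivatives of order $k\le2$ bounded by $C\Lambda^k$, where $\Lambda\ge1$. For $|v|\le1$, the product rule and \eqref{second} give
\begin{equation}\label{prod}
\|\Delta_v^2(\theta\rho)\|_2\lesssim|v|\big(\sup_{\supp\theta}\Delta_v^2\rho\big)^{1/2}+\Lambda^2|v|^2.
\end{equation}
In particular
\begin{equation}\label{crude}
I_R(\chi_0\rho)\lesssim R^{(d-3)/2},
\end{equation}
which settles the case $d=2$.

Let $d=3$ and let $R$ be large. Apply Lemma \ref{sectors} with $\lambda=R^{1/3}$, and put $\Lambda=\lambda^{2/3}$. Call $j$ \emph{thin} if $\|A_j^{-1}\|\ge\Lambda$. Let $\theta$ be the sum of $\chi_0\chi_j$ over the other indices. On $\supp\theta$ we have $\|v\|_\xi\lesssim\Lambda|v|$, so \eqref{diff} gives $\Delta_v^2\rho\lesssim\Lambda|v|/\lambda$ for $|v|=1/R$. By \eqref{prod},
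\[
I_R(\theta\rho)\lesssim(\Lambda/\lambda)^{1/2}+\Lambda^2R^{-1/2}\lesssim R^{-1/18}.
\]

For thin $j$, let $\theta_j=(\chi_0\chi_j)\circ A_j$. These functions have uniformly bounded supports and derivatives, and
\[
(\chi_0\chi_j\rho)\circ A_j=t\theta_j+\lambda^{-1}\theta_j(\rho_{j,1}-t).
\]
The map $A_j^T$ sends $\{R\le|x|\le2R\}$ into $\{R^{2/3}\lesssim|z|\lesssim R\}$. On the latter set the kernel of $t\theta_j$ has $L^1$ norm $O(R^{-1})$. By \eqref{crude} for $\rho_{j,1}$, the kernel of the second term has $L^1$ norm $O(\lambda^{-1}\log R)$ there. By Lemma \ref{count}(3) there are $O(\lambda^{5/6})$ thin indices. Altogether $I_R(\chi_0\rho)\lesssim R^{-1/18}\log R$, and we sum over dyadic $R$.
\end{proof}

\begin{proposition}\label{kernel}
Let $F$ be supported in a fixed compact subset of $\R^d\setminus\{0\}$, with $\|F\|_*\le1$. Let $\lambda\ge1$ and $K=\F^{-1}[Fe^{i\lambda\rho}]$. Then $\|K\|_1\lesssim V(\lambda)$, and for $R\ge2M\lambda$,
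\begin{equation}\label{tail}
\int_{|x|>R}|K|\lesssim R^{-\epsilon_0}\min\big\{\lambda^{\epsilon_0}V(\lambda),\ \lambda^{(n+\epsilon_0)/2}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi_0=1$ on $\supp F$, and define $\theta_j$ as above. Let $\tilde\theta\in C_c^\infty(\Gamma(1/2))$ equal $1$ on the supports of all $\theta_j$. Then
\[
(\chi_0\chi_je^{i\lambda\rho})\circ A_j=e^{i\lambda t}\,\theta_j\exp\big(i\tilde\theta(\rho_{j,1}-t)\big).
\]
By Proposition \ref{local} and the exponential series, the factor after $e^{i\lambda t}$ has bounded $*$-norm. Changing variables and convolving with $\F^{-1}F$, we find that $K_j=\F^{-1}[F\chi_je^{i\lambda\rho}]$ satisfies
\[
\|K_j\|_1\lesssim1,\qquad\int|K_j(x)||x+\lambda y_j|^{\epsilon_0}dx\lesssim\|A_j^{-1}\|^{\epsilon_0}.
\]
Now sum in $j$. The sum of $\|A_j^{-1}\|^{\epsilon_0}$ is $O(\lambda^{\epsilon_0}V(\lambda))$ by Lemma \ref{sectors}, and is $O(\lambda^{(n+\epsilon_0)/2})$ by Lemma \ref{count}(2),(3).
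\end{proof}

\subsection*{The upper bounds in Theorems \ref{main} and \ref{wave}}
For all real $\tau$ we now have $\|\chi_0e^{i\tau\rho}\|_\A\lesssim V(1+|\tau|)$ and $\|\chi_0e^{i\tau\rho}\|_*\lesssim(1+|\tau|)^d$. Here we use the exponential series for $|\tau|\le1$ and conjugation for $\tau\le-1$. As in \cite{cl}, the formula
\[
m\circ\rho=\frac1{2\pi}\int\widehat m(\tau)\chi_0e^{i\tau\rho}\,d\tau
\]
gives the upper bound in Theorem \ref{main}. It also gives
\begin{equation}\label{calc}
\|b\circ\rho\|_*\lesssim\|b\|_{C^{d+2}}
\end{equation}
for $b$ supported in a fixed compact subset of $(0,\infty)$.

Let $\sum_k\beta(2^{-k}s)=1$ be a smooth partition of unity on $(0,\infty)$ with $\supp\beta\subset[1/2,2]$. If $b\in C_c^\infty(\R)$, then $\|(b(\rho)-b(0))\beta(2^k\rho)\|_\A\lesssim2^{-k}$ for $k\ge0$, by \eqref{calc} and dilation. It follows that $b\circ\rho\in\A$.

Put $a_k(s)=a(2^ks)\beta(s)$. Since $V(1+|\tau+2^k|)\lesssim V(2^k)(1+|\tau|)^d$,
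\[
\|a_k(\rho)e^{i2^k\rho}\|_\A\lesssim V(2^k)\sum_{i\le d+2}\|a_k^{(i)}\|_{L^1}.
\]
Dilating and summing over $k\ge0$ proves \eqref{wavesuff}.

\begin{proof}[Proof of Proposition \ref{four}]
We may take $m$ continuous. Functions in $\A(\R^d)$ restrict to functions in $\A$ on affine subspaces. Fixing $\xi_4=s>0$ and $\xi_5=\dots=0$, we see that $m(\max(|\xi'|,s))$ is a radial function in $\A(\R^3)$. Hence
\[
m(\max(r,s))=\int_0^\infty\frac{\sin ru}{ru}\,d\mu(u)
\]
for a finite measure $\mu$. The right side is $C^1$ for $r>0$, and the left side is constant for $r\le s$. So the right derivative of $m$ at $s$ is zero. As $s>0$ is arbitrary, $m$ is constant, and therefore zero.
\end{proof}

\section{An uncertainty principle for convex phases}\label{gapsec}

For a closed convex function $\psi:\R^n\to(-\infty,\infty]$, let $U_\psi$ be the interior of $\{\psi<\infty\}$. Let $\psi^*$ be the Legendre transform, and put $D_\psi=U_{\psi^*}$. We set $e^{-i\psi}=0$ where $\psi=\infty$. Call $\psi$ \emph{normalized} if $\psi\ge0=\psi(0)$; then $\psi^*$ is normalized too. We use two standard facts.

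\begin{cited}[{\cite[Theorems 7.6, 7.17, 11.34]{rw}}]\label{epi}
Every sequence of normalized closed convex functions has a subsequence $\psi_k$ that epi-converges to such a function $\psi$, and then $\psi_k^*$ epi-converges to $\psi^*$. Epi-convergence implies $\psi(\alpha)\le\liminf\psi_k(\alpha_k)$ whenever $\alpha_k\to\alpha$. If $U_\psi\ne\emptyset$, it implies locally uniform convergence in $U_\psi$, and $\psi_k\to\infty$ outside $\overline{U_\psi}$.
\end{cited}

\begin{cited}[{see \cite[Theorem 3.1.15]{ho}}]\label{half}
A tempered distribution on $\R$ that is supported in a half-line, and whose Fourier transform vanishes on an open interval, is zero.
\end{cited}

The next lemma is a form of van der Corput's lemma.

\begin{lemma}\label{vdc}
Let $\psi$ be normalized, let $T\ge1$, and let $b$ be Lipschitz with $|b|+|\nabla b|\le(1+|\alpha|)^{-n-2}$. There is a measure $\nu$ on $[T,\infty)$ with $\|\nu\|\lesssim1/T$ such that
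\[
\int_{T<\psi<\infty}H'(\psi(\alpha))b(\alpha)\,d\alpha=\int H\,d\nu
\]
for all $H\in C^1$ with $H,H'$ bounded. If $b=0$ where $\psi>\lambda$, then $\nu$ is supported in $[T,\lambda]$.
\end{lemma}

\begin{proof}
Use polar coordinates. On each ray, the set where $T<\psi<\infty$ is an interval on which $\partial_r\psi$ is nondecreasing and at least $\psi/r\ge T/r$. Hence $r^{n-1}b/\partial_r\psi$ has supremum and total variation $O(1/T)$ there. Integrate by parts against $\partial_r[H(\psi)]$.
\end{proof}

Write $\check w(\alpha)=\int w(p)e^{ip\cdot\alpha}dp$. If $\psi_k\to\psi$ as in Lemma \ref{epi} and $U_\psi\ne\emptyset$, then
\begin{equation}\label{weak}
\int e^{-i\psi_k}\check w\longrightarrow\int e^{-i\psi}\check w\qquad\text{for }w\in C_c^\infty(\R^n).
\end{equation}
Indeed, the integrals over $\{\psi_k\le T\}$ converge by dominated convergence, as $\partial U_\psi$ and $\{\psi=T\}$ are null sets. The remaining parts are $O(1/T)$ by Lemma \ref{vdc}.

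Say that $f\in L^\infty$ has a \emph{gap} on an open set $D$ if $\int f\check w=0$ for all $w\in C_c^\infty(D)$.

\begin{proposition}\label{gap}
Let $\psi$ be closed and convex, with $U_\psi$ and $D_\psi$ nonempty. Let $b=b_0\circ L$, where $L:\R^n\to\R^N$ is affine and $b_0\in C_c(\R^N)$, and suppose $b\not\equiv0$ on $U_\psi$. Then $be^{-i\psi}$ does not have a gap on $D_\psi$.
\end{proposition}

\begin{proof}
We argue by induction on $n$. Suppose that $f=be^{-i\psi}$ has a gap on $D=D_\psi$.

\emph{Step 1: slicing.} We first obtain a contradiction if, for some $z\ne0$, either
\begin{itemize}
\item[(a)] $f$ is supported in a half-space $\{z\cdot\alpha\le C\}$, or
\item[(b)] $f$ has a gap on $D+\R z$.
\end{itemize}
We may take $z=e_1$. Write $\alpha=(\alpha_1,\alpha')$, and let $\pi$ delete the first coordinate. If $w$ is supported in a small ball about a point of $\pi D$, the bounded function $\alpha_1\mapsto\int f(\alpha_1,\alpha')\check w(\alpha')d\alpha'$ has a gap on an interval, and on all of $\R$ in case (b). It therefore vanishes, by Lemma \ref{half} in case (a). When $n=1$ this says that $f=0$, which is false. When $n>1$, countably many $w$ show that almost every slice $f(\alpha_1,\cdot)$ has a gap on $\pi D$.

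For $\alpha_1$ in some interval, the slices of $\psi$ and $b$ satisfy the hypotheses in dimension $n-1$, and $D_{\psi(\alpha_1,\cdot)}=\pi D$. For the last equality, the support function of $D$ is the recession function of $\psi$, whose restriction is the recession function of each nonempty slice \cite[Theorems 8.5, 13.3]{ro}. This contradicts the induction hypothesis.

\emph{Step 2: rescaling.} If $b$ is not constant, then $f$ is supported in a slab and (a) holds. So let $b=1$. Since $f\ne0$, we have $D\ne\R^n$. Choose $p_0\in\partial D$ and $e$ with $p_0+e\in D$. Put $u=\psi^*$ and $p_t=p_0+te$ for $0<t<1/2$.

A closed convex function is affine along some whole line exactly when the domain of its Legendre transform has empty interior. So the symmetric convex set $Z_t=\{q:\Delta_q^2u(p_t)\le1\}$ is bounded, and it is a neighborhood of $0$. Choose a linear map $B_t$ such that $B_t^{-1}Z_t$ lies between the closed balls of radii $1$ and $\sqrt n$. Choose a subgradient $\alpha_t$ of $u$ at $p_t$, and set
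\[
u_t(q)=u(p_t+B_tq)-u(p_t)-\alpha_t\cdot B_tq,\qquad\psi_t=u_t^*.
\]
These functions are normalized, $u_t\le1$ on the unit ball, and $u_t(q)+u_t(-q)>1$ for $|q|>\sqrt n$. The function $\psi_t$ arises from $\psi$ by an affine change of variables and the addition of an affine function. So $e^{-i\psi_t}$ has a gap on $D_t=D_{\psi_t}=B_t^{-1}(D-p_t)$.

Let $u_\infty$ be any limit of $u_t$ along a sequence $t\to0$, as in Lemma \ref{epi}, and let $\psi_\infty=u_\infty^*$. Then $D_\infty=D_{\psi_\infty}$ contains the open unit ball. Also $U_{\psi_\infty}\ne\emptyset$. Otherwise $u_\infty$ would vanish on a line through $0$; this line would lie in $D_\infty$, where $u_t\to u_\infty$, contrary to the lower bound for $u_t$. Each compact subset of $D_\infty$ eventually lies in $D_t$. By \eqref{weak}, $e^{-i\psi_\infty}$ has a gap on $D_\infty$. It remains to choose the sequence so that $e^{-i\psi_\infty}$ satisfies (a) or (b).

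\emph{Step 3: the choice of limit.} Let $z_t=B_t^{-1}(te)$. Since $u(p_0-te)=\infty$, we have $|z_t|\ge1/2$.

Suppose that $|z_t|\to\infty$ along a sequence, and pass to a subsequence with $z_t/|z_t|\to z$. The convex set $D_t$ contains $\pm z_t/2$, so it eventually contains any given compact subset of $D_\infty+\R z$. By \eqref{weak}, (b) holds.

Otherwise $|z_t|\le C$ for all $t\le t_0$, where we may take $C\ge2$. The convex function $g(t)=u(p_t)$ then satisfies $\Delta^2_{t/C}g(t)\le1$. So the measure $g''$ gives mass at most $2C/t$ to the interval of length $t/C$ centered at $t$. Summing a geometric series, $g''([t,t_0])\le C'/t$. Therefore $u_t(Rz_t)\le C'R$ whenever $R>0$ and $(1+R)t\le t_0$. Pass to a sequence with $z_t\to z\ne0$. Then $u_\infty(Rz)\le C'R$ for all $R>0$, so $\psi_\infty(\alpha)=\infty$ when $z\cdot\alpha>C'$. This is (a).
\end{proof}

\section{Lower bounds for the kernel}\label{lower}

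We first prove the lower bound in Theorem \ref{main}. Suppose that $K=\F^{-1}[m\circ\rho]$ is integrable. Restricting $m\circ\rho$ to a line through the origin, and applying a smooth cutoff, gives $\|\widehat m\|_1\lesssim\|K\|_1$. Let $\varepsilon>0$ be a small constant, to be chosen in terms of $M$. By \eqref{calc} we may split $m$ into $O(1/\varepsilon)$ pieces, and so assume that it is supported in $[s_0-\varepsilon,s_0+\varepsilon]$ for some $s_0\in[1/2,2]$. Define
\[
g(u)=\int m(s)s^ne^{isu}\,ds,
\]
and define $g_1$ and $g_{-1}$ by inserting the factors $s-s_0$ and $(is)^{-1}$. Thus $g_{-1}'=g$ and $g'-is_0g=ig_1$.

\subsection*{Testing the kernel on one sector}
Fix a finite family $\mathcal Z\subset C_c^\infty(\R^d)$, depending only on $M$, with supports of diameter at most $1/(8M)$, such that at each point of $\{1/2\le\rho\le2\}$ some member equals $1$. Put $K^\zeta=\F^{-1}[\zeta\cdot m\circ\rho]$, so that $\|K^\zeta\|_1\lesssim\|K\|_1$.

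Given $\lambda$ and a sector $j$ from Lemma \ref{sectors}, choose $\zeta\in\mathcal Z$ with $\zeta(s_0\omega_j)=1$. Let $\phi(\alpha)=\rho(A_j(1,\alpha))=1+\psi_j(\alpha)/\lambda$. For $w\in C_c^\infty(\R^n)$ and $\lambda\le\tau\le2\lambda$ set
\[
F_w(\tau)=(2\pi)^d|\det A_j|^{-1}\int K^\zeta(A_j^{-T}(\tau,p))w(p)\,dp.
\]
The substitution $\xi=(s/\phi(\alpha))A_j(1,\alpha)$ gives
\begin{equation}\label{Fw}
\begin{gathered}
F_w(\tau)=\iint m(s)s^ne^{i\tau s/\phi}\,b(s,\alpha)\,ds\,d\alpha,\\
b(s,\alpha)=\zeta\big(s\phi^{-1}A_j(1,\alpha)\big)\,\check w(s\alpha/\phi)\,\phi^{-d}.
\end{gathered}
\end{equation}
On $\supp\zeta$, both $\rho(\xi)=s$ and $y_j\cdot\xi=s/\phi$ are within $1/8$ of $s_0$. Hence $1\le\phi\le2$ on $\supp b$. Since $\phi$ is uniformly Lipschitz, $b$, $\nabla_\alpha b$ and all $s$-derivatives of $b$ decay rapidly in $\alpha$, uniformly for fixed $w$.

Apply Lemma \ref{vdc} to the amplitude $b(s_0,\alpha)\phi^2$. For $G$ and $G'$ bounded and continuous, we obtain
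\begin{equation}\label{far}
\int_{\psi_j>T}G'(\tau/\phi)b(s_0,\alpha)\,d\alpha=-\frac\lambda\tau\int G\Big(\frac{\tau\lambda}{\lambda+t}\Big)d\nu(t),
\end{equation}
where $\nu$ is supported in $[T,\lambda]$, is independent of $\tau$ and $G$, and has $\|\nu\|\lesssim_w1/T$. In particular, the region $\psi_j>T$ contributes $O_w(1/T)$ to
\[
J_w(\tau)=\int e^{is_0(\tau/\phi-\tau)}b(s_0,\alpha)\,d\alpha.
\]

\begin{lemma}\label{nonzero}
There are constants $B,\lambda_0$ and a finite set $\mathcal W\subset C_c^\infty(\R^n)$, depending only on $M$, with the following property. For all $\lambda\ge\lambda_0$, all $j$ and $s_0$, and all $\tau\in[\lambda,2\lambda]$, some $w\in\mathcal W$ satisfies
\[
A_j^{-T}(\{\tau\}\times\supp w)\subset E_j(B),\qquad|J_w(\tau)|\ge1/B.
\]
\end{lemma}

\begin{proof}
Choose test functions $w_1,w_2,\dots$ such that, for every open $D$, a distribution annihilating all $w_i$ supported in $D$ vanishes on $D$. If the lemma fails, then for each $k$ there is a counterexample with $B=\lambda_0=k$ and $\mathcal W=\{w_1,\dots,w_k\}$. The domain may depend on $k$.

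Pass to a subsequence along which $\zeta$ is fixed, $s_0$ converges to some $s_*$, $\tau/\lambda\to\theta\in[1,2]$, the matrices $A_j$ converge to some $A$, and the functions $\psi_j$ converge to some $\psi$ as in Lemma \ref{epi}. By Lemma \ref{sectors}(2), $0\in U_\psi$ and $D_\psi\ne\emptyset$. We have $\phi\to1$ on $U_\psi$. Splitting the integral at $\psi_j=T$, as in the proof of \eqref{weak}, gives
\[
J_w(\tau)\longrightarrow\int e^{-is_*\theta\psi(\alpha)}\,\zeta(s_*A(1,\alpha))\,\check w(s_*\alpha)\,d\alpha
\]
for each fixed $w$. The factor involving $\zeta$ equals $1$ at $\alpha=0$. By Proposition \ref{gap} for $s_*\theta\psi$, the limit is nonzero for some $w=w_i$ supported in $\theta D_\psi$.

For large $k$, Lemma \ref{epi} bounds $\psi_j^*$ uniformly on a fixed neighborhood of $\theta^{-1}\supp w_i$. This gives \eqref{Edef} for all $p\in\supp w_i$, with $B$ independent of $k$. So $w_i$ has both required properties for large $k$, a contradiction.
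\end{proof}

\begin{lemma}\label{freeze}
Let $w\in\mathcal W$, $T\ge1$, $\lambda\ge4T$ and $W(u)=(1+|u|)^{-2d-2}$. Then
\[
\int_\lambda^{2\lambda}|F_w-gJ_w|\lesssim\int_{\lambda/2}^{2\lambda}\mathcal E,\qquad\mathcal E=T^{-1}(|g|+|g_{-1}|)+T|g_1|+|g_1|*W.
\]
\end{lemma}

\begin{proof}
In \eqref{Fw} write $b(s,\alpha)=b(s_0,\alpha)+(s-s_0)b_1(s,\alpha)$. Multiply $b_1$ by a fixed cutoff equal to $1$ on $[1/2,2]$, and apply Fourier inversion in $s$. The contribution of $b_1$ is then bounded by a constant times
\[
\int_{\phi\le2}(1+|\alpha|)^{-d}(|g_1|*W)(\tau/\phi)\,d\alpha,
\]
which has the required integral in $\tau$. What remains of $F_w(\tau)-g(\tau)J_w(\tau)$ is
\[
\int\big[g(\tau/\phi)-e^{is_0(\tau/\phi-\tau)}g(\tau)\big]b(s_0,\alpha)\,d\alpha.
\]
Where $\psi_j\le T$ we have $0\le\tau-\tau/\phi\le2T$, so the bracket has modulus at most $\int_0^{2T}|g_1(\tau-u)|du$. This gives the term $T|g_1|$. Where $\psi_j>T$, apply \eqref{far} with $G=g_{-1}$ and with $G(u)=e^{is_0u}$. Since $\lambda/(\lambda+t)\in[1/2,1]$ on $\supp\nu$, these give the terms containing $T^{-1}$.
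\end{proof}

\subsection*{The lower bound in Theorem \ref{main}}
Let $\lambda\ge\lambda_1=\max(\lambda_0,4T)$. For each $\tau$ use the function $w$ from Lemma \ref{nonzero}, and sum the errors in Lemma \ref{freeze} over the finite set $\mathcal W$. For every $j$ we get
\[
\int_\lambda^{2\lambda}|g|\lesssim\sum_{\zeta\in\mathcal Z}\int_{E_j(B)}|K^\zeta|+\int_{\lambda/2}^{2\lambda}\mathcal E.
\]
Sum in $j$, using Lemmas \ref{sectors}(4) and \ref{count}(1):
\begin{equation}\label{onescale}
V(\lambda)\int_\lambda^{2\lambda}|g|\lesssim\sum_{\zeta}\int_{|x|\approx\lambda}|K^\zeta|+V(\lambda)\int_{\lambda/2}^{2\lambda}\mathcal E.
\end{equation}
The same argument for $\overline m$ treats negative $\tau$.

For $\Lambda\ge1$, let $v(\tau)=V(1+|\tau|)(1+|\tau|/\Lambda)^{-d}$ and $\|f\|_v=\int|f|v$. The weight $v$ is bounded, so $\|g\|_v<\infty$. Uniformly in $\Lambda$,
\[
v(\tau+u)\lesssim(1+|u|)^{2d}v(\tau),\qquad v(\tau+u)\lesssim v(\tau)+(1+|u|)^d.
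\]
The first inequality gives $\|g_{-1}\|_v\lesssim\|g\|_v$ and $\||g_1|*W\|_v\lesssim\|g_1\|_v$. By the support of $m$, the function $g_1$ is the convolution of $g$ with a function bounded by $C\varepsilon^2(1+\varepsilon|u|)^{-d-2}$. So the second inequality gives
\[
\|g_1\|_v\le C\varepsilon\|g\|_v+C_\varepsilon\|g\|_1.
\]
Multiply \eqref{onescale} by $(1+\lambda/\Lambda)^{-d}$ and sum over dyadic $\lambda\ge\lambda_1$. Using $\|g\|_1\lesssim\|K\|_1$, also for the range $|\tau|\le2\lambda_1$, we obtain
\[
\|g\|_v\le C_{T,\varepsilon}\|K\|_1+C(T^{-1}+T\varepsilon)\|g\|_v,
\]
where $C$ depends only on $M$. Choose $T$ large and then $\varepsilon$ small, absorb the last term, and let $\Lambda\to\infty$. Since $\widehat m(-\tau)$ is the convolution of $g$ with a fixed Schwartz function, Theorem \ref{main} follows. \qed

\subsection*{Necessity in Theorem \ref{wave}}
The argument adapts the duality proof of Hardy's inequality. We may assume that $a(s)\ne0$ for $s\ge s_1$, since otherwise $a$ has compact support. Then $|a(s)/a(s')|\le\max(s/s',s'/s)^{C_1}$ for $s,s'\ge s_1$.

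Let $\sigma$ be the measure on $\partial\Omega$ for which $d\xi=s^nds\,d\sigma(\omega)$ when $\xi=s\omega$. Define $\sigma^\circ$ on $\partial\Omega^\circ$ similarly. For $y\in\partial\Omega^\circ$ put $\sigma_y(t)=\sigma\{\omega:y\cdot\omega\ge1-t\}$. If $t\le1/2$, then $t\sigma_y(t)$ is comparable to the volume of the cap $\{\xi\in\Omega:y\cdot\xi\ge1-t\}$. The same holds with the two bodies interchanged. Hence \eqref{doub} and Fubini's theorem give, for $T\ge1$ and $\lambda\ge2$,
\begin{equation}\label{sig}
\sigma_y(T/\lambda)\lesssim T^n\sigma_y(1/\lambda),\qquad\lambda^n\int\sigma_y(1/\lambda)\,d\sigma^\circ(y)\approx V(\lambda).
\end{equation}

Suppose that $a(\rho)e^{i\rho}\in\A$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$, and let $K_\Lambda$ be the kernel of $\chi(\rho/\Lambda)a(\rho)e^{i\rho}$. These kernels are bounded in $L^1$, because $\chi\circ\rho\in\A$. Put $\varpi(u)=\min(|u|,|u|^{-1})$. We claim that there is $\lambda_2$ such that, for $\lambda_2\le\lambda\le\Lambda$ and $y\in\partial\Omega^\circ$,
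\begin{equation}\label{ray}
\int_\R|K_\Lambda(-ry)|\,\varpi(\lambda(r-1))\,|r|^n\,dr\gtrsim|a(\lambda)|\lambda^n\sigma_y(1/\lambda).
\end{equation}
The sum of $\varpi(\lambda u)$ over dyadic $\lambda$ is bounded. So summing \eqref{ray}, integrating in $y$, and letting $\Lambda\to\infty$ gives $\sum_k|a(2^k)|V(2^k)<\infty$, as required.

If the claim fails, there is a sequence of triples $(\lambda,\Lambda,y)$ with $\lambda\to\infty$ along which the ratio of the left side of \eqref{ray} to the right side tends to $0$. Let $\mu$ be the distribution of $t=\lambda(1-y\cdot\omega)$ under $\sigma/\sigma_y(1/\lambda)$, and let $\tilde a(s)=\chi(\lambda s/\Lambda)a(\lambda s)/a(\lambda)$. Along a subsequence, $\tilde a$ converges locally uniformly on $(0,\infty)$ to some $a_\infty$ with $a_\infty(1)=1$. By \eqref{sig}, we may also assume that $\mu$ converges vaguely to a measure $\mu_\infty$ on $[0,\infty)$ of polynomial growth, with $\mu_\infty[0,1]\ge1$.

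Let $\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$ be odd. Then $\varphi(0)=0$, so $|\varphi|\lesssim\varpi$. Put $\varphi_\lambda(u)=(1+u/\lambda)^n\varphi(u)$. Its Fourier transform is supported in $\supp\widehat\varphi$ and converges smoothly to $\widehat\varphi$. In polar coordinates,
\begin{multline*}
\frac{(2\pi)^d}{a(\lambda)\lambda^n\sigma_y(1/\lambda)}\int K_\Lambda(-ry)\varphi(\lambda(r-1))r^n\,dr\\
=\int\!\!\int_0^\infty\tilde a(s)s^ne^{ist}\,\widehat{\varphi_\lambda}\big(s(1-t/\lambda)\big)\,ds\,d\mu(t).
\end{multline*}
The left side tends to $0$. The inner amplitude is a symbol supported where $s\approx1/q$, with $q=|1-t/\lambda|\le M^2$. Integration by parts bounds the inner integral by $C_Nq^{-C_1-d}(1+t/q)^{-N}$. As $q<1/2$ forces $t\ge\lambda/2$, this bound is $O((1+t)^{-N})$ for large $N$. We may therefore pass to the limit:
\[
\int\!\!\int_0^\infty a_\infty(s)s^n\widehat\varphi(s)e^{ist}\,ds\,d\mu_\infty(t)=0.
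\]
The restriction of $\widehat\varphi$ to $(0,\infty)$ is an arbitrary test function. So the Fourier transform of $\mu_\infty$ vanishes on an interval, contrary to Lemma \ref{half}. \qed

\section{The weight $V$ in the plane}

We prove Theorem \ref{plane}. Let $\phi(\alpha)=\rho(\alpha e+e')$, where $(e,e')$ runs through the four rotations of the standard basis by multiples of $\pi/2$. The \emph{deviation} of an interval is the largest vertical distance between the graph of $\phi$ over it and the chord. Let $N_\phi(t)$ be the least number of intervals of deviation at most $t$ that cover $[-2,2]$.

On a cap, $\phi$ is within $O(\delta)$ of an affine function. Conversely, the supporting line parallel to a chord puts an interval of deviation $t$ in a cap of width $O(t)$. Thus
\begin{equation}\label{NN}
N_\phi(Ct)\le N(\Omega,t),\qquad N(\Omega,Ct)\le\sum_\phi N_\phi(t).
\end{equation}
Define $h(\alpha,t)>0$ by $\Delta_h^2\phi(\alpha)=t$. Let $\lambda=1/t\ge1$, $|\alpha|\le2$ and $\xi=\alpha e+e'\in A_j\Gamma(1/2)$. By Lemma \ref{sectors}(1) and \eqref{diff},
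\[
\lambda^2|\C(\xi,t)|\approx|\det A_j|^{-1}\approx\|A_j^{-1}\|\approx\|e\|_\xi\approx1/h(\alpha,t).
\]
The third equivalence holds because $|A_j^{-1}\xi|\approx1$ and $(e,\xi)$ is a basis of determinant $\pm1$. Hence
\begin{equation}\label{Vh}
V(1/t)\approx\sum_\phi\int_{-1}^1\frac{d\alpha}{h(\alpha,t)}\approx\sum_\phi\int_{-2}^2\frac{d\alpha}{h(\alpha,t)}.
\end{equation}
By \eqref{NN} and the doubling of $V$, it suffices to prove that
\[
V(2^k)\approx\sum_\phi\sum_{0\le k'\le k}N_\phi(2^{-k'}).
\]

\subsection*{The upper bound}
Fix $\phi$ and $k$, and write $h=h(\cdot,2^{-k})$. For $i\ge0$ let $k_i$ be the largest integer not exceeding $k$ with $N_\phi(2^{-k_i})\le2^i$. Then $k_0\ge-C$. Stop at the first $i=i_*$ with $k_i=k$. Let $X_i$ be the set of endpoints of a partition of $[-2,2]$ into at most $2^i$ intervals of deviation at most $2^{-k_i}$. Since $\Delta^2_{sh}\phi\le s\Delta_h^2\phi$ for $s\le1$,
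\begin{equation}\label{hlow}
h(\alpha)\ge2^{k_i-k-1}\dist(\alpha,X_i).
\end{equation}

We have $\int_{-1}^1d\alpha/h=\int_0^\infty|\{|\alpha|\le1:h<u\}|u^{-2}du$. Let $Y_i$ be the $2u$-neighborhood of $X_i$. By \eqref{hlow}, $\{h<u\}\subset Y_{i_*}$. The set $Y_0$ meets $[-1,1]$ only if $u\ge1/2$, so it contributes $O(1)$.

Let $i\ge1$, $x\in X_i$ and $d_x=\dist(x,X_{i-1})$. The set $(x-2u,x+2u)\setminus Y_{i-1}$ has measure at most $\min(4u,d_x)$. By \eqref{hlow} it meets $\{h<u\}$ only if $u\gtrsim2^{k_{i-1}-k}d_x$. So it contributes $O(k-k_{i-1})$ to the integral in $u$. These sets cover $Y_{i_*}\setminus Y_0$, and therefore
\[
\int_{-1}^1\frac{d\alpha}{h}\lesssim1+\sum_{i=1}^{i_*}2^i(k-k_{i-1})\lesssim1+\sum_{k_0<k'\le k}N_\phi(2^{-k'}).
\]
The last step uses $N_\phi(2^{-k'})>2^{i-1}$ for $k_{i-1}<k'\le k$.

\subsection*{The lower bound}
Let $\mu=\phi''$, a finite measure, and put
\[
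g_\alpha(h)=\int_{(\alpha,\alpha+h)}(\alpha+h-r)\,d\mu(r),\qquad W(t)=\frac1t\int_{-2}^2\inf_{h>0}\frac{g_\alpha(h)+t}{h}\,d\alpha.
\]
Since $g_\alpha(h)\le\Delta^2_h\phi(\alpha)$, \eqref{Vh} gives $W(t)\lesssim V(1/t)$. The infimum is attained at
\[
\ell(\alpha)=\inf\Big\{h:\int_{(\alpha,\alpha+h]}(r-\alpha)\,d\mu(r)\ge t\Big\}\ge t/\|\mu\|,
\]
where $\ell(\alpha)=\infty$ is understood as a limit. Using the same value of $h$ in $W(2t)$ gives
\begin{equation}\label{incr}
W(t)-W(2t)\ge\frac1{2t}\int_{-2}^2\frac{g_\alpha(\ell(\alpha))}{\ell(\alpha)}\,d\alpha\ge\frac1{4t}\int_{-2}^2\mu\big((\alpha,\alpha+\ell(\alpha)/2]\big)\,d\alpha.
\end{equation}

We claim that an interval $J=[a,a']$ of deviation $t$ contributes at least $t/20$ to the last integral. Let $\theta=\inf_{a\le\alpha<a'}\ell(\alpha)/(a'-\alpha)>0$. If $\theta\ge1/10$, Fubini's theorem bounds the contribution below by
\[
\int_J\min\Big(r-a,\frac{a'-r}{20}\Big)d\mu(r)\ge\frac1{20}\int_J\dist(r,\partial J)\,d\mu(r)\ge\frac t{20}.
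\]
If $\theta<1/10$, choose $\alpha_0$ such that $L=\ell(\alpha_0)\le\min(2\theta,1/10)(a'-\alpha_0)$. On $[\alpha_0,\alpha_0+L]$ we have $\ell(\alpha)\ge0.9\,\theta(a'-\alpha_0)\ge2L/5$. So the contribution is at least
\[
\int_{(\alpha_0,\alpha_0+L]}\min(r-\alpha_0,L/5)\,d\mu(r)\ge t/5.
\]
This proves the claim.

A greedy choice gives $N_\phi(t)-1$ nonoverlapping intervals of deviation $t$. So \eqref{incr} yields $W(t)-W(2t)\gtrsim N_\phi(t)-1$. For $t\le c(M)$, some $N_\phi(t)$ is at least $2$. Otherwise $\rho$ would be within $O(t)$ of a single linear function on the unit circle, contrary to \eqref{M}. Summing over $\phi$ and over $t=2^{-k'}$ completes the proof. \qed

\section{The $H^1\to L^1$ endpoint estimates}\label{endpoint}

Since $T_a$ is bounded on $L^2$, it suffices to bound $\|T_af\|_1$ for atoms $f$. We may assume that $f$ is supported in $\{|x|\le r\}$, $\|f\|_2\le r^{-d/2}$ and $\int f=0$. Let $l\ge0$ be the least integer with $2^{-l}\le r$. With $a_k$ as in Section \ref{upper}, let $K_k$ be the kernel of $a_k(2^{-k}\rho)e^{i\rho}$.

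Under the hypotheses of either $H^1$ estimate, Proposition \ref{kernel} and \eqref{calc} give $\|K_k\|_1\lesssim1$. By cancellation and Bernstein's inequality,
\[
\sum_{k<l}\|K_k*f\|_1\lesssim\sum_{k<l}2^{k-l}\lesssim1.
\]
So only the terms with $k\ge l$ need attention.

\begin{proof}[Proof of Theorem \ref{hardy}]
If $r\ge1$, use the $L^2$ bound on $\{|x|\le Cr\}$. Outside this ball, \eqref{tail} gives $\|K_k*f\|_{L^1}\lesssim2^{-k\epsilon_0/2}$, which is summable.

Let $r<1$, and take the sectors of Lemma \ref{sectors} with $\lambda=2^l$. For $k\ge l$, let $K_{k,j}$ be the kernel of $\chi_j\widehat{K_k}$, and put $\mu=2^{k-l}$. In the variable $\eta$ given by $\xi=2^kA_j\eta$, this multiplier is
\[
e^{i(2^k-\mu)t}\,F(\eta)\,e^{i\mu\rho_{j,1}(\eta)},\qquad F=(\chi_j\circ A_j)\cdot a_k(\rho_{j,1/\lambda}),
\]
with the notation \eqref{ext}. By \eqref{calc}, $\|F\|_*\lesssim2^{-kn/2}$. Applying \eqref{tail} to $\rho_{j,1}$, with parameter $\mu$ and $R\approx\mu$, gives
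\begin{equation}\label{off}
\int_{|A_j^T(x+y_j)|>C2^{-l}}|K_{k,j}|\lesssim2^{-kn/2}\mu^{(n-\epsilon_0)/2}=2^{-ln/2}2^{-(k-l)\epsilon_0/2}.
\end{equation}
Let $\mathcal N=\bigcup_j\{|A_j^T(x+y_j)|\le C'2^{-l}\}$ with $C'$ large. Since $\|A_j\|\lesssim1$, the bound \eqref{off} also holds for the $L^1$ norm of $K_{k,j}*f$ outside $\mathcal N$. There are $O(2^{ln/2})$ sectors, so these bounds sum over $j$ and $k\ge l$ to $O(1)$.

By Lemma \ref{count}(2), $|\mathcal N|\lesssim2^{-ld}2^{ln}=2^{-l}$. Hence
\[
\Big\|\sum_{k\ge l}K_k*f\Big\|_{L^1(\mathcal N)}\lesssim2^{-l/2}2^{-ln/2}\|f\|_2\lesssim1.
\]
This proves the $H^1$ estimate. The constant depends on finitely many symbol bounds, so it grows polynomially when $a$ is multiplied by $s^{iy}$. Analytic interpolation with $L^2$ \cite{fs} and duality give the $L^p$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}(1)]
Now $\|K_k\|_1\lesssim(1+k)^{-1/2}$. Choose Littlewood--Paley operators $P_k$ with $K_k*f=K_k*P_kf$. By Minkowski's inequality and the square function estimate for $H^1$, $\sum_k\|P_kf\|_1^2\lesssim1$. So Cauchy--Schwarz gives
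\[
\sum_{l\le k\le dl/\kappa}\|K_k*f\|_1\lesssim\Big(\sum_{l\le k\le dl/\kappa}\frac1{1+k}\Big)^{1/2}\lesssim1.
\]
For $k>dl/\kappa$, put $R=C2^{\kappa k/d}$. Use the $L^2$ bound on $\{|x|\le r+R\}$, and the first bound in \eqref{tail} elsewhere. This gives
\[
\|K_k*f\|_1\lesssim2^{ld/2}2^{-\kappa k/2}+2^{-\epsilon_0\kappa k/d},
\]
and the sum over these $k$ is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}(2)]
Choose $2\kappa<\gamma_1<\gamma_2<1$. Let $l$ run through a sequence of large integers so sparse that the sets $\mathcal K_l=\{k:\gamma_1k\le l\le\gamma_2k\}$ are disjoint. Each $\mathcal K_l$ has $\approx l$ elements. For $k\in\mathcal K_l$ put $n_k=\lceil2^{\kappa k}\rceil$.

Place intervals $I_k$ of length $2^{l-k}$ consecutively in $[0,1]$, starting at $0$, in order of increasing $k$. Divide $I_k$ into $n_k$ equal pieces. Let $\phi$ be the convex function which equals $1$ to the left of $0$ and whose slope increases by $n_k2^{-l}$ at the left endpoint of each piece of $I_k$, and nowhere else. The total increase is finite, since $n_k^22^{-l}\lesssim2^{(2\kappa-\gamma_1)k}$. Write the affine pieces of $\phi$ as $y_\nu\cdot(\alpha,1)$, and define
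\[
\rho(\xi)=\max\big\{\sup_\nu y_\nu\cdot\xi,\ |\xi_1|/2,\ |\xi_2|/2\big\}.
\]
Then $\rho(\xi)=\xi_2\phi(\xi_1/\xi_2)$ for $0\le\xi_1\le\xi_2$. Outside this sector $\partial\Omega$ consists of finitely many segments.

Let $\delta=2^{-j}$. The length of $I_k$ times the increase of slope on it is $n_k^22^{-k}$. So the corresponding arc is covered by $O(n_k)$ caps of width $\delta$ if $k\le j$, and by $O(1+n_k2^{(j-k)/2})$ caps if $k>j$. The intervals with $k>Cj$ together have slope increase at most $\delta$, and need $O(1)$ caps. Since $\kappa<1/2$, summing gives $N(\Omega,\delta)\lesssim\delta^{-\kappa}$.

Fix $l$. Let $\widehat{f_0}\in C_c^\infty(\R^2)$ equal $1$ on $\{|\xi|\le10\}$ and be nonnegative. Choose $\alpha_k\in I_k$, and set
\[
f(x)=2^{2l}f_0(2^lx)\sum_{k\in\mathcal K_l}e^{i2^k(\alpha_kx_1+x_2)}.
\]
The summands have lacunary frequency supports, so the square function characterization of $H^1$ gives $\|f\|_{H^1}\lesssim l^{1/2}$.

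Let $\beta_0\ge0$ be a nonzero bump function supported in $[-1,1]$. For a piece $\nu$ of $I_k$ with midpoint $c_\nu$, define
\[
\widehat{g_\nu}(\xi)=n_k2^{-2l}e^{iy_\nu\cdot\xi}\,\beta_0\big(2^{-l}(\xi_2-2^k)\big)\,\beta_0\big(4n_k2^{-l}(\xi_1-c_\nu\xi_2)\big).
\]
On the support of this function, $\rho(\xi)=y_\nu\cdot\xi$ and $\widehat f\ge1$. Therefore
\[
\langle T_af,g_\nu\rangle\gtrsim2^{-\kappa k}k^{-\vartheta},\qquad|g_\nu(x)|\lesssim\big(1+2^ln_k^{-1}|x_1+y_{\nu,1}|\big)^{-2}.
\]
The slopes $y_{\nu,1}$ belonging to $I_k$ form a progression of step $n_k2^{-l}$. They span an interval $S_k$, and these intervals are disjoint. Let $g$ be the sum of the $g_\nu$ over the middle third of the pieces of each $I_k$, $k\in\mathcal K_l$. The terms from $I_k$ contribute $O(1)$ everywhere, and $O(1/n_k)$ when $-x_1\notin S_k$. So $\|g\|_\infty\lesssim1$, while $\langle T_af,g\rangle\gtrsim l^{1-\vartheta}$. Hence
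\[
\|T_af\|_1/\|f\|_{H^1}\gtrsim l^{1/2-\vartheta},
\]
which is unbounded when $\vartheta<1/2$.
\end{proof}

\end{document}
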